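\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\p}{{\mathfrak p}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Kb}{{\overline K}}
\newcommand{\Lb}{{\overline L}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\hat}{\widehat}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
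\numberwithin{thm}{section}

\begin{document}

\title[Schreyer's Conjecture: Growth and Converses]{Schreyer's Conjecture:
A Growth Law and Two Converses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We prove that the maximal Cohen--Macaulay modules of a
fixed large multiplicity have on the order of $n^s$ moduli modulo $\m^n$
when the singular locus has dimension $s\ge2$. We also prove that the two
necessary conditions of Huneke and Leuschke for countable CM type are
sufficient when the residue field is countable. For complex analytic
rings, the geometric form of these conditions holds exactly when every
formal maximal Cohen--Macaulay module is convergent.
\end{abstract}

\maketitle

Let $(R,\m,k)$ be a Cohen--Macaulay (CM) local ring of dimension $d$.
Modules are finitely generated, and a module is {\it maximal
Cohen--Macaulay} (MCM) if it is zero or has depth $d$. The ring has {\it
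finite} or {\it countable CM type} if its indecomposable MCM modules fall
into finitely or countably many isomorphism classes.

Much of what is known about MCM modules concerns isolated singularities,
where two finiteness principles are available. An MCM module is determined
by its reduction modulo a fixed $\m$-primary ideal (Dieterich
\cite{Dieterich}, Yoshino \cite{Yoshino}, Popescu--Roczen \cite{PR}), and
an MCM module over the completion comes from the henselization (Elkik
\cite{Elkik}). Arbitrary modules over the completion need not descend,
even up to direct summands (Frankild, Sather-Wagstaff and Wiegand
\cite{FSW}).

For non-isolated singularities there are explicit classifications in
special cases, notably those of Buchweitz, Greuel and Schreyer \cite{BGS}
and of Burban and Drozd \cite{BD}. The basic general result is the
following one. Part (a) was conjectured by Schreyer \cite{Schreyer} for
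analytic rings.

\begin{thm}[Huneke--Leuschke \cite{HL}]\label{HL} Let $R$ be a complete CM
local ring of countable CM type. Then {\rm(a)} $\dim\Sing R\le1$, and
{\rm(b)} $R_\p$ has countable CM type for every prime $\p\ne\m$.\end{thm}

We prove a quantitative form of (a) for singular loci of every dimension,
and we determine what (a) and (b) together characterize.
Theorem~\ref{growth} says that if $s=\dim\Sing R\ge2$, then the MCM
modules of a fixed large multiplicity have, modulo $\m^n$, as many moduli
as a power series in $s$ variables, up to a constant factor.
Theorem~\ref{converse} says that the converse of Theorem~\ref{HL} is true
when $k$ is countable. Over $\CC$ that converse is false, since an
isolated singularity can carry a continuous family of MCM modules. It is
replaced by Theorem~\ref{convergence}: for an analytic ring, (a) and the
geometric form of (b) are necessary and sufficient for Elkik's conclusion
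to hold for all MCM modules. For instance, all formal matrix
factorizations of a holomorphic germ $f$ are equivalent to convergent ones
if and only if $f=0$ is singular at most along a curve, with transversal
types ADE.

Huneke and Leuschke also ask whether a complete isolated singularity of
countable CM type has finite CM type. We do not settle this for
uncountable residue fields, which is the case of interest.

\bigskip
\section{The number of moduli}
\medskip

We write $e(M)$ for multiplicity and $\Omega^iM$ for an $i$th syzygy. If
$T=K[[z_1,\ldots,z_a]]/I$ and $L$ is an extension field of $K$, we put
$T_L=L[[z_1,\ldots,z_a]]/(I)$. When $K$ is perfect the map $T\to T_L$ is
regular, so $\Sing T_L$ is the preimage of $\Sing T$.

\begin{defn}\label{nu} Let $(R,\m,k)$ be a complete CM local ring. We
define the {\rm number of moduli} $\nu(r,n)$ in two cases.
\begin{itemize}
\item[(F)] The field $k=\FF_q$ is finite. Then $q^{\nu(r,n)}$ is the
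number of isomorphism classes of modules $M/\m^nM$, where $M$ is MCM and
$e(M)\le r$.
\item[(A)] The field $k$ is algebraically closed and is contained in $R$
as a coefficient field. Fix an algebraically closed field $K$ of infinite
transcendence degree over $k$. Then $\nu(r,n)$ is the least integer $\nu$
such that, for each MCM $R_K$-module $M$ with $e(M)\le r$, the module
$M/\m^nM$ is defined over a subfield of $K$ of transcendence degree at
most $\nu$ over $k$.
\end{itemize}\end{defn}

Mixed characteristic is allowed in case (F). We need three known lemmas.
The first is a standard pushout construction (compare \cite{Takahashi}).

\begin{lemma}\label{twist} Let $P_2\xrightarrow{\alpha}P_1
\xrightarrow{\beta}P_0\to Z\to0$ be an exact sequence of modules over a
ring, with the $P_i$ projective, and let $g$ be a central element. Put
$\Omega Z=\coker\alpha$ and
$$Z(g)=\coker\left(\begin{pmatrix}\alpha&g\\0&\beta\end{pmatrix}:
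P_2\oplus P_1\longrightarrow P_1\oplus P_0\right).$$
There is an exact sequence $0\to\Omega Z\to Z(g)\to Z\to0$ whose class
lies in $g\Ext^1(Z,\Omega Z)$.\end{lemma}

\begin{proof} The module $Z(g)$ is the pushout of $\Omega Z\to P_0$ along
multiplication by $-g$ on $\Omega Z$.\end{proof}

\begin{lemma}\label{ann} Let $R$ be a complete CM local ring. There is an
ideal $J$ defining $\Sing R$ which kills $\Ext^1_R(M,X)$ for every MCM
module $M$ and every module $X$.\end{lemma}

\begin{proof} Let $\mathfrak c$ be the ideal of elements that kill
$\Ext_R^i(-,-)$ for all $i>d$. Over a quasi-excellent ring of dimension
$d$ this ideal defines the singular locus \cite[Corollary 2.6]{Kimura};
that result builds on \cite{IT} and \cite{DLT}. Let $\omega$ be the
canonical module and let $\mathfrak b$ be the annihilator of
$\Ext^1_R(\omega,\Omega\omega)$. Multiplication by an element of
$\mathfrak b$ on $\omega$ factors through a free module, so $\mathfrak b$
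kills $\Ext_R^i(\omega,-)$ for $i\ge1$. Also $V(\mathfrak b)\subseteq\Sing
R$. Each MCM module $M$ fits into an exact sequence $0\to M\to\omega^a\to
M'\to0$ with $M'$ MCM, which gives
$$\Ext_R^i(\omega^a,X)\longrightarrow\Ext_R^i(M,X)\longrightarrow
\Ext_R^{i+1}(M',X).$$
Using this $d$ times, we see that $J=\mathfrak b^d\mathfrak c$ has the
required properties.\end{proof}

The third lemma is Maranda's argument, as used in \cite{Dieterich},
\cite{Yoshino} and \cite{PR}.

\begin{lemma}\label{maranda} With $R$ and $J$ as in Lemma~\ref{ann}, let
$x_1,\ldots,x_c,y_1,\ldots,y_s$ be a system of parameters with all $x_i\in
J$. Put $I=(x_1^2,\ldots,x_c^2,y_1,\ldots,y_s)$. If $M$ and $N$ are MCM
and $M/IM\cong N/IN$, then $M/(y)M\cong N/(y)N$.\end{lemma}

\begin{proof} Let $x\in J$ be regular on a module $X$, and let $f:M\to
X/x^2X$ be a homomorphism. The obstruction to lifting the induced map
$M\to X/xX$ to $X$ is $x$ times the obstruction to lifting $f$. It
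therefore vanishes in $\Ext^1_R(M,X)$, and some map $M\to X$ agrees with
$f$ modulo $x$.

Start with the surjection $M\to N/IN$ and apply this remark to
$x_c,\ldots,x_1$ in turn. We obtain a map $M\to N/(y)N$ which is
surjective modulo $(x_1,\ldots,x_c)$, hence surjective. By symmetry, each
of $M/(y)M$ and $N/(y)N$ is a quotient of the other. So they are
isomorphic.\end{proof}

\begin{thm}\label{growth} Let $R$ be as in Definition~\ref{nu}, assume
that $R$ is not regular, and put $s=\dim\Sing R$.
\begin{enumerate}
\item There is a constant $C$ such that $\nu(r,n)\le Cr^2n^s$ for all
$r,n\ge1$.
\item If $s\ge2$, there are $r_0$ and $\epsilon>0$ such that
$\nu(r,n)\ge\epsilon n^s$ for all $r\ge r_0$ and all large $n$.
\end{enumerate}
In particular, if $s\ge2$ and $r$ is large, then
$$\dim\Sing R=\lim_{n\to\infty}\frac{\log\nu(r,n)}{\log n}.$$\end{thm}

\begin{proof} Put $R'=R$ in case (F) and $R'=R_K$ in case (A).

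(1) Let $J$ be the ideal of Lemma~\ref{ann} for $R'$. It contains a power
of the ideal of $\Sing R$. So $R$ has a system of parameters
$x_1,\ldots,x_{d-s}$, $y_1,\ldots,y_s$ with all $x_i\in J$. The ideal
$I_n=(x_1^2,\ldots,x_{d-s}^2,y_1^n,\ldots,y_s^n)$ has colength $C_0n^s$
for a constant $C_0$. By Lemma~\ref{maranda}, for MCM $R'$-modules the
isomorphism class of $M/I_nM$ determines that of $M/\m^nM$.

An MCM module of multiplicity at most $r$ is a quotient of $(R')^r$, and
the kernel is MCM of multiplicity at most $re(R)$. So $M/I_nM$ is
presented by an $r\times re(R)$ matrix over $R'/I_nR'$. Such a matrix has
$C_0e(R)r^2n^s$ coordinates. This proves (1) in case (F).

In case (A), let $F\subseteq K$ be the algebraic closure of the field
generated over $k$ by these coordinates. For $\sigma\in\Aut(K/F)$ the
conjugate $M^\sigma$ is MCM and agrees with $M$ modulo $I_n$, hence modulo
$\m^n$. Thus the orbit of $M/\m^nM$ in the variety of $R/\m^n$-modules is
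stable under $\Aut(K/F)$. This orbit is therefore defined over $F$ and has
an $F$-point. So $M/\m^nM$ is defined over $F$.

(2) Choose $\p\in\Sing R$ such that $D=R/\p$ has dimension $s$. By Cohen's
theorem $D$ is finite over a subring $A=\Lambda[[t_2,\ldots,t_s]]$. Here
$\Lambda$ is either $k[[t_1]]$ or, possibly in case (F), the ring of Witt
vectors of $k$ with uniformizer $t_1$. Put $A'=A$ in case (F) and $A'=A_K$
in case (A), and let $\m_A$ be the maximal ideal of $A$.

{\it A family of modules.} Let $F_\bullet$ be a free resolution of $D$
over $R$, and consider its differentials $\alpha:F_{d+2}\to F_{d+1}$ and
$\beta:F_{d+1}\to F_d$. For $g\in A'$ choose a preimage in $R'$, and let
$M_g$ be the $R'$-module that Lemma~\ref{twist} attaches to $\alpha$,
$\beta$ and this preimage. It is an extension of $R'\otimes\Omega^dD$ by
$R'\otimes\Omega^{d+1}D$. So it is MCM, and its multiplicity $r_0$ does
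not depend on $g$.

Regard $V_g=M_g/\p M_g$ as an $A'$-module. Fix a presentation of $D$ over
$A$ and lift the entries of $\alpha$ and $\beta$ to matrices over $A$.
This gives matrices $\Theta$ and $\Psi$ over $A$ such that $\Theta+g\Psi$
presents $V_g$ for every $g$. Over the fraction field $\kappa$ of $D$, the
block matrix of Lemma~\ref{twist} has rank $\rank\alpha+\rank\beta$ for
$g=0$, and rank $\rank F_{d+1}$ for $g=1$. The second number exceeds the
first by $\dim_\kappa\Tor_{d+1}^{R_\p}(\kappa,\kappa)$, which is positive
because $R_\p$ is not regular. Thus $\rho=\rank V_0$ exceeds $\rank V_1$.

It follows that the minors of $\Theta+u\Psi$ defining the $(\rho-1)$st
Fitting ideal are polynomials in $A[u]$ which all vanish at $u=0$ and are
not all zero. Choose a nonzero one and write it as
$$G(u)=u^j\bigl(b+uH(u)\bigr),\qquad j\ge1,\quad0\ne b\in A,\quad
H\in A[u].$$
Choose $c$ with $\m^cD\subseteq\m_AD$. If $M_g$ and $M_h$ are isomorphic
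modulo $\m^{cn}$, then $V_g$ and $V_h$ are isomorphic modulo $\m_A^n$, and
their Fitting ideals agree modulo $\m_A^n$. Hence
\begin{equation}\label{fitting}\tag{*}
M_g/\m^{cn}M_g\cong M_h/\m^{cn}M_h\quad\Longrightarrow\quad
G(h)\in gA'+\m_A^nA'.
\end{equation}

{\it Separating the members of the family.} Fix an integer $\ell>\ord b$
with $\ell\ge2$. In case (A) let $B=K[[t_1,\ldots,t_{s-1}]]$. In case (F)
let $B=\Lambda_\ell[[t_2,\ldots,t_{s-1}]]$, where $\Lambda_\ell$ is the
unramified extension of $\Lambda$ of degree $\ell$. Then $(B,\n)$ is
regular of dimension $s-1$, and $A'\subseteq B[[t_s]]$. Let $b^*\in
k[T_1,\ldots,T_s]$ be the initial form of $b$. Call $\theta\in B/\n$ {\it
good} if $T_s-\theta T_1$ does not divide $b^*$. At most $\ord b$ elements
fail to be good. Suppose that
$$g=\prod_{i=1}^\ell(t_s-\phi_i)\quad\text{and}\quad
h=\prod_{i=1}^\ell(t_s-\psi_i)$$
lie in $A'$, where $\phi_i,\psi_i\in\n$ both have class $\theta_iT_1$ in
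$\n/\n^2$, and $\theta_1,\ldots,\theta_\ell$ are distinct and good. We
claim that
\begin{equation}\label{separate}\tag{**}
M_g/\m^{3cj\ell}M_g\cong M_h/\m^{3cj\ell}M_h\quad\Longrightarrow\quad
\phi_i-\psi_i\in\n^{\ell+1}\text{ for all }i.
\end{equation}
Suppose instead that $\ord(\phi_i-\psi_i)\le\ell$ for some $i$, and let
$\pi:B[[t_s]]\to B$ be the substitution $t_s\mapsto\phi_i$. Then
$\pi(g)=0$, and $\ord\pi(b)=\ord b$ because $\theta_i$ is good. Moreover
$\ord\pi(h)=\ell-1+\ord(\phi_i-\psi_i)$, which lies between $\ell+1$ and
$2\ell-1$. Therefore
$$\ord\pi(G(h))=j\ord\pi(h)+\ord b<3j\ell.$$
This contradicts (\ref{fitting}) with $n=3j\ell$, and proves the claim.

{\it The count.} The length of $\n^2/\n^{\ell+1}$ over $B$ is
$\lambda=\binom{\ell+s-1}{s-1}-s$.

In case (F), let $\theta$ generate $\FF_{q^\ell}$ over $\FF_q$. Its $\ell$
conjugates are distinct. They are good, because the set of elements that
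are not good is Galois stable and has fewer than $\ell$ members. For each
$\phi\in\n$ with class $\theta T_1$, the product of the Galois conjugates
of $t_s-\phi$ is an element $g\in A$ of the above form. By
(\ref{separate}), the module $M_g/\m^{3cj\ell}M_g$ determines $\phi$
modulo $\n^{\ell+1}$. So at least $q^{\ell\lambda}$ isomorphism classes
occur.

In case (A), take distinct good $\theta_1,\ldots,\theta_\ell\in k$. Let
$\phi_i$ be $\theta_it_1$ plus a linear combination of all monomials of
degrees $2,\ldots,\ell$ in $t_1,\ldots,t_{s-1}$. Choose the $\ell\lambda$
coefficients algebraically independent over $k$, and form $g$. Suppose
that $M_g/\m^{3cj\ell}M_g$ is defined over $F$, and let
$\sigma\in\Aut(K/F)$. Applying (\ref{separate}) with $h=\sigma g$, we find
that $\sigma$ fixes every coefficient. So these coefficients are algebraic
over $F$.

In both cases $\nu(r_0,3cj\ell)\ge\ell\lambda$, and $\ell\lambda$ is a
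polynomial of degree $s$ in $\ell$. Since $\nu$ is nondecreasing in both
variables, (2) follows.\end{proof}

When $s=1$ the bound in (1) may or may not have the right order. Over
$\FF_q[[x,t]]/(x^2)$ the indecomposable MCM modules are $R/(x)$ and the
ideals $(x,t^j)$, so $\nu(r,n)=O(\log n)$. Over $\FF_q[[x,y,t]]/(x,y)^2$
the MCM modules $R/(y-\phi x)$ with $\phi\in\FF_q[[t]]$ show that
$\nu(2,n)\ge n-1$.

\bigskip
\section{The converse over countable residue fields}
\medskip

Both converses rest on recovering a module from its localizations and data
of finite length. The next lemma is familiar for MCM modules over isolated
singularities (see \cite{LW} and \cite[Remark 2.12]{IT}). We will apply it
over an endomorphism ring.

\begin{lemma}\label{koszul} Let $S$ be a Noetherian local ring, $\Gamma$ a
module-finite $S$-algebra, and $Y$ a $\Gamma$-module. Let $x_1,\ldots,x_h$
be a system of parameters of $S$ that kills $\Ext^1_\Gamma(Y,-)$. Place
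the Koszul complex of $x_1,\ldots,x_h$ on $Y$ in homological degrees
$-h,\ldots,0$, and let $P$ be a projective resolution of it. Then $Y$ is a
direct summand of $\coker(P_1\to P_0)\oplus\Gamma^a$ for some
$a$.\end{lemma}

\begin{proof} Homotopy equivalent complexes of projectives have the same
cokernels up to projective summands, so it is enough to treat one
resolution. Let $P^{(0)}$ be a projective resolution of $Y$. Let $P^{(i)}$
be the mapping cone of $x_i$ on $P^{(i-1)}$, shifted so that
$P^{(i)}_n=P^{(i-1)}_{n+1}\oplus P^{(i-1)}_n$. Each $P^{(i)}$ is exact in
positive degrees, and we may take $P=P^{(h)}$.

Put $Z_i=\coker(P^{(i)}_1\to P^{(i)}_0)$. Then $Z_0=Y$, and $Z_i\cong
Z_{i-1}(x_i)$ in the notation of Lemma~\ref{twist}. If all the $x_j$ kill
$\Ext^1_\Gamma(Z_{i-1},-)$, then that lemma gives $Z_i\cong
Z_{i-1}\oplus\Omega Z_{i-1}$. Also each $x_j$ acts on $Z_{i-1}$ through a
projective module, so it kills $\Ext^2_\Gamma(Z_{i-1},-)$ and hence
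$\Ext^1_\Gamma(Z_i,-)$. By induction $Y$ is a summand of $Z_h$.\end{proof}

In particular, if $\Gamma=S$ is CM and $Y$ is MCM, then $Y$ is a direct
summand of $\Omega^h(Y/(x)Y)\oplus S^a$.

We write $\add G$ for the class of direct summands of finite direct sums
of copies of $G$. A module $M$ lies in $\add G$ if and only if composition
$\Hom(G,M)\otimes\Hom(M,G)\to\End(M)$ is surjective. So this condition can
be checked after a faithfully flat extension. An $\hat R$-module is {\it
extended} if it is isomorphic to the completion of an $R$-module.

\begin{prop}\label{relative} Let $(S,\n)$ be a complete local ring and let
$G$ be an $S$-module. Let $\mathcal C(G)$ be the class of modules $M$ such
that $M_P\in\add G_P$ for all primes $P\ne\n$.
\begin{enumerate}
\item If $S/\n$ is countable, then $\mathcal C(G)$ contains only countably
many isomorphism classes.
\item If $S=\hat R$ for a henselian Noetherian local ring $R$, and $G$ is
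extended, then every module in $\mathcal C(G)$ is extended.
\end{enumerate}\end{prop}

\begin{proof} Replace $G$ by $S\oplus G$. Put $\Gamma=\End_S(G)$, and let
$\varepsilon\in\Gamma$ be the projection onto $S$. For $M\in\mathcal
C(G)$, the right $\Gamma$-module $Y=\Hom_S(G,M)$ is projective on the
punctured spectrum, and $Y\varepsilon=M$. The module
$\Ext^1_\Gamma(Y,\Omega Y)$ has finite length, so some system of
parameters kills it, and therefore kills $\Ext_\Gamma^1(Y,-)$.

Let $\mathcal D$ be the full subcategory of the derived category of
$\Gamma$ formed by the complexes whose total homology has finite length.
For $X\in\mathcal D$ choose a projective resolution $P$ and put
$Z_X=\coker(P_1\to P_0)$. By Lemma~\ref{koszul}, $M$ is a direct summand
of $Z_X\varepsilon\oplus G^a$ for some $X\in\mathcal D$ and some $a$.
Every object of $\mathcal D$ is built by finitely many mapping cones from
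shifts of the finitely many simple $\Gamma$-modules. The morphism sets of
$\mathcal D$ are $S$-modules of finite length.

(1) The morphism sets are now countable, so $\mathcal D$ has countably
many objects up to isomorphism. By the Krull--Schmidt theorem each
$Z_X\varepsilon\oplus G^a$ has only finitely many direct summands up to
isomorphism.

(2) Write $G=\hat G_0$ and $\Gamma_0=\End_R(G_0)$, with
$\varepsilon\in\Gamma_0$. The simple $\Gamma$-modules are
$\Gamma_0$-modules. The morphism sets between complexes of
$\Gamma_0$-modules with homology of finite length have finite length, so
they are unchanged by $-\otimes_RS$. By induction on the number of cones,
each $X\in\mathcal D$ comes from $\Gamma_0$. Hence $M$ is a direct summand
of $\hat N$ for some $R$-module $N$. Since $R$ is henselian, $N$ is a
direct sum of modules $N_i$ with local endomorphism rings. The rings
$\End_S(\hat N_i)$ are again local, so $M$ is isomorphic to the direct sum
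of some of the $\hat N_i$.\end{proof}

The case $G=S$ of (2) is Elkik's theorem.

\begin{thm}\label{converse} Let $(R,\m)$ be a complete CM local ring with
countable residue field. Then $R$ has countable CM type if and only if
$\dim\Sing R\le1$ and $R_\p$ has countable CM type for every prime
$\p\ne\m$.\end{thm}

\begin{proof} Necessity is Theorem~\ref{HL}. For sufficiency, note that
the singular locus is closed, so it contains only finitely many primes
$\p_1,\ldots,\p_m$ other than $\m$. For each $i$ choose a countable set
$\mathcal N_i$ of $R$-modules whose localizations at $\p_i$ represent all
MCM $R_{\p_i}$-modules. An MCM $R$-module is free at every regular prime.
It therefore lies in $\mathcal C(R\oplus N_1\oplus\cdots\oplus N_m)$ for
some choice of $N_i\in\mathcal N_i$. There are countably many choices, and
Proposition~\ref{relative}(1) applies to each.\end{proof}

For example, $\FF_q[[x,y]]/(f)$ and $\mathbb Z_p[[x]]/(f)$ have countable
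CM type for every nonzero nonunit $f$, reduced or not. Indeed, their
localizations at minimal primes are Artinian principal ideal rings. The
domain $\FF_q[[x,y]]/(x^4+y^5)$ has multiplicity four, and so does not
have finite CM type \cite[Chapter 4]{LW}. This is why the question of
Huneke and Leuschke has to be read with an uncountable residue field.

\bigskip
\section{The converse over the complex numbers}
\medskip

In this section $(R,\m)$ is a CM quotient of the ring
$\CC\{z_1,\ldots,z_a\}$ of convergent power series, or of the ring
$\CC\langle z_1,\ldots,z_a\rangle$ of algebraic power series. Such a ring
is excellent and henselian. In particular $\Sing\hat R$ is the preimage of
$\Sing R$, and $\p\hat R$ is prime for each prime $\p$ of $R$.

Given $\p$, let $T$ be the completion of $R_\p$ and let $K$ be a
coefficient field of $T$. We call $T_\Kb$ the {\it transversal
singularity} of $R$ at $\p$. It is the completion of the strict
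henselization of $R_\p$.

\begin{thm}\label{convergence} The following conditions are equivalent.
\begin{enumerate}
\item Every MCM $\hat R$-module is extended from $R$.
\item We have $\dim\Sing R\le1$, and the transversal singularity at each
singular prime $\p\ne\m$ has countable CM type.
\end{enumerate}\end{thm}

Completion enlarges the residue field at $\p$ transcendentally. We first
determine when such an extension creates new MCM modules.

\begin{prop}\label{field} Let $T$ be a complete CM isolated singularity of
dimension $h$, with an uncountable coefficient field $K$ of characteristic
zero. Let $L$ be an extension field of $K$ that is not algebraic.
\begin{enumerate}
\item If $T_\Kb$ has countable CM type, then every MCM $T_L$-module lies
in $\add(T_L\otimes_T(T\oplus\Omega^hV))$ for some $T$-module $V$ of
finite length.
\item Otherwise there is a $T_L$-module $V$ of finite length such that
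$\Omega^hV$ is not a direct summand of $T_L\otimes_TN$ for any $T$-module
$N$.
\end{enumerate}\end{prop}

\begin{proof} Take $\Kb\subseteq\Lb$. Choose a system of parameters of $T$
that lies in the ideals of Lemma~\ref{ann} for both $T_\Kb$ and $T_L$, and
let $x_1,\ldots,x_h$ be the squares of its members. Put $E=T/(x)$, a
finite-dimensional $K$-algebra. Call an $E_\Lb$-module {\it constant} if
it is defined over $\Kb$. Indecomposable $E_\Kb$-modules remain
indecomposable over $\Lb$, so direct summands of constant modules are
constant.

{\it Syzygies in families.} Let $W$ be an irreducible affine variety over
$\Kb$, with coordinate ring $\mathcal O$. Let $\mathcal V$ be an
$E\otimes_K\mathcal O$-module that is free over $\mathcal O$. Take a free
resolution of $\mathcal V$ over the Noetherian ring
$T_\Kb\otimes_\Kb\mathcal O$. Let $\mathcal Z$ be its $h$th syzygy, and
put $\mathcal U=\mathcal Z/(x)\mathcal Z$. The resolution remains exact
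under any base change of $\mathcal O$. Hence, for $F=\Kb$ or $\Lb$ and
$w\in W(F)$, we have
$$\mathcal U_w\cong Z_w/(x)Z_w,$$
where $Z_w$ is an $h$th syzygy of $\mathcal V_w$ over $T_F$. The module
$Z_w$ is MCM.

Shrink $W$ so that $\mathcal U$ is free over $\mathcal O$ and
$\dim\End(\mathcal U_w)$ does not depend on $w$. Then $\mathcal U$ maps
$W$ to a variety of modules, and all the orbits that $W$ meets have the
same dimension. So each isomorphism class of the $\mathcal U_w$ is closed
in $W(\Kb)$. There are two possibilities.
\begin{itemize}
\item[(i)] There is one class. Then $\mathcal U_w$ is constant for every
$w\in W(\Lb)$.
\item[(ii)] There are at least two classes. Then there are uncountably
many, since $W(\Kb)$ is not a countable union of proper closed subsets.
Moreover $\mathcal U_w$ is not constant for some $w\in W(\Lb)$.
\end{itemize}
To see the last assertion, join two points of different classes by an
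irreducible curve in $W$. Its function field embeds in $\Lb$ over $\Kb$,
giving a point $w$. If $\mathcal U_w$ were constant, one class would be
dense in the curve. Being closed, it would contain the whole curve.

(1) Let $M$ be an MCM $T_L$-module, and put $\overline
M=(M/(x)M)\otimes_L\Lb$. The structure constants of $\overline M$ generate
a $\Kb$-algebra $\mathcal O\subseteq\Lb$. This gives a family $\mathcal V$
with $\mathcal V_w=\overline M$ at a point $w\in W(\Lb)$ lying over the
generic point. Countable CM type excludes (ii), so $\mathcal U_w$ is
constant. By Lemma~\ref{koszul}, $\overline M$ is a direct summand of
$\mathcal U_w\oplus E_\Lb^a$, and so it is constant too.

Thus $\overline M$ is obtained by extending scalars from a module $V$ over
$E_{K'}$, for some finite extension $K'$ of $K$. Regard $V$ as an
$E$-module. Then $\overline M$ is a direct summand of $V\otimes_K\Lb$, and
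faithful flatness gives $M/(x)M\in\add(V\otimes_KL)$. Taking $h$th
syzygies and using Lemma~\ref{koszul} again, we obtain (1).

(2) There are infinitely many nonisomorphic MCM $T_\Kb$-modules $M_i$
whose reductions $V_i=M_i/(x)M_i$ have the same length. By
Lemma~\ref{maranda} the $V_i$ are pairwise nonisomorphic. Represent them
by points of the variety of modules. Let $W$ be a component of positive
dimension of the closure of this set of points, with its tautological
family $\mathcal V$. Even after shrinking, $W$ contains infinitely many of
the $V_i$.

At the point $w$ representing $V_i$, Lemma~\ref{koszul} shows that $V_i$
is a direct summand of $\mathcal U_w\oplus E_\Kb^a$ for some $a$. In case
(i) this would leave only finitely many possibilities for $V_i$. So (ii)
holds, and $\mathcal U_w$ is not constant for some $w\in W(\Lb)$.

Write $\mathcal V_w=V\otimes_{L'}\Lb$ with $L'$ finite over $L$. Regard
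$V$ as a $T_L$-module, and put $M=\Omega^hV$. Since $\mathcal V_w$ is a
direct summand of $V\otimes_L\Lb$, the module $\mathcal U_w$ is a direct
summand of $((M/(x)M)\otimes_L\Lb)\oplus E_\Lb^a$ for some $a$. If $M$
were a direct summand of some $T_L\otimes_TN$, then $\mathcal U_w$ would
be constant. This proves (2).\end{proof}

\begin{proof}[Proof of Theorem~\ref{convergence}] Suppose first that
$\dim\Sing R\ge2$, and choose $\p\in\Sing R$ with $\dim R/\p=2$. Then
$R/\p$ is finite over a subring $A=\CC\{t,u\}$ or $\CC\langle t,u\rangle$.
Let $\phi=\sum_{n\ge1}n!\,t^n$. This series diverges, so it is
transcendental over $\CC\{t\}$. By Weierstrass preparation the prime
$(u-\phi)$ of $\hat A$ meets $A$ in zero. Choose a prime $Q\supseteq\p\hat
R$ of $\hat R$ lying over it. Then $\dim\hat R/Q=1$ and $Q\cap R=\p$, so
$\hat R_Q$ is not regular.

The MCM module $X=\Omega^d(\hat R/Q)$ is therefore not free at $Q$, and it
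is free outside $V(Q)$. If $X$ were the completion of $X_0$, then $X_0$
would not be free at $\p$, and $X$ would not be free at $\p\hat R$. But
$\p\hat R\notin V(Q)$. So (1) and (2) both fail.

Now assume $\dim\Sing R\le1$. Let $\p\ne\m$ be a singular prime, put
$P=\p\hat R$, and let $T\supseteq K$ be the completion of $R_\p$. It is an
isolated singularity. In characteristic zero, $K$ is contained in a
coefficient field $L$ of the completion of $\hat R_P$. The map $R_\p\to\hat
R_P$ is flat and $\p$ generates the maximal ideal, so this completion is
$T_L$. The field $K$ is finite over the fraction field of $\CC\{t\}$ or
$\CC\langle t\rangle$, while $L$ contains $\CC((t))$. So $L$ is not
algebraic over $K$, and Proposition~\ref{field} applies.

Assume (2), and let $M$ be an MCM $\hat R$-module. A $T$-module of finite
length is an $R_\p$-module. So by Proposition~\ref{field}(1) and faithful
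flatness there is an $R$-module $N(\p)$ such that $M_P\in\add(\hat
R_P\otimes_RN(\p))$. Let $G_0$ be the direct sum of $R$ and the finitely
many modules $N(\p)$. Then $M\in\mathcal C(\hat G_0)$, and $M$ is extended
by Proposition~\ref{relative}(2).

Finally suppose that the transversal singularity at $\p$ does not have
countable CM type. Let $V$ be given by Proposition~\ref{field}(2), regard
it as an $\hat R_P$-module, and choose an $\hat R$-module $Y$ with
$Y_P\cong\Omega^hV$. We use the device of \cite[Theorem 2.1]{HL}. By
\cite{AB} there is an exact sequence $0\to I\to X\to Y\to0$ with $X$ MCM
and $I$ of finite injective dimension. It splits at $P$ because $Y_P$ is
MCM. If $X$ were extended, the completion of $Y_P$ would be a direct
summand of a module $T_L\otimes_TN$, contrary to the choice of $V$. So (1)
fails.\end{proof}

For hypersurfaces the criterion is explicit. We count $\Kb[[x]]/(x^{n+1})$
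as the simple singularity $A_n$.

\begin{cor} Let $f$ be a nonzero nonunit of $\CC\{z_1,\ldots,z_a\}$, and
put $R=\CC\{z_1,\ldots,z_a\}/(f)$. Every formal matrix factorization of
$f$ is equivalent to a convergent one if and only if $\dim\Sing R\le1$ and
the transversal singularity at each singular prime $\p\ne\m$ has type $A$,
$D$ or $E$. If $f$ is algebraic, the same is true with ``algebraic'' in
place of ``convergent''.\end{cor}

\begin{proof} Matrix factorizations correspond to MCM modules, up to
summands $(1,f)$ \cite{Eisenbud}. When $\dim\Sing R\le1$, each transversal
singularity is an isolated hypersurface singularity over a field $\Kb$
that is isomorphic to $\CC$. By \cite{BGS} and \cite{Knorrer}, it has
countable CM type exactly when it is simple.\end{proof}

Thus all formal matrix factorizations of a germ in two variables, reduced
or not, are equivalent to convergent ones. In three variables this holds
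for $xyz$ and $z^2-x^2y$, and it fails for $x^2$ and for $x^4+y^4$.

A positive answer to the question of Huneke and Leuschke would allow
``finite'' in place of ``countable'' in Theorem~\ref{convergence}(2). The
examples at the end of Section~1 leave another question open:
\smallskip

{\it Let $R$ be a complete CM local ring with finite residue field and
one-dimensional singular locus. For fixed $r$, must $\nu(r,n)$ either be
$O(\log n)$ or grow linearly in $n$?}

\end{document}
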